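\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
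\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}

\title{Monodromic Fullness at All Primes in Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve over a number field is monodromically full at $p$ if the image of Galois in the outer automorphism group of its pro-$p$ fundamental group contains the image of the mapping class group. We show that $100\%$ of the curves of genus two over any number field are full at every prime simultaneously, and that $y^2=x^5-x+1$ is full at every odd prime. Matsumoto and Tamagawa asked whether fullness at one prime implies fullness at all but finitely many. We prove that it does for every curve of genus two having a singular stable reduction whose dual graph is not the theta graph.
\end{abstract}

\maketitle

\tableofcontents

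\section{Introduction}

\subsection{Extended Abstract}

We prove an analogue of Serre's open image theorem in which the Tate module is replaced by the whole pro-$p$ fundamental group of a curve of genus two. One place of bad reduction turns out to control this non-abelian representation for almost all $p$ at once. The ingredients are:
\begin{itemize}
\item A comparison between the Galois image and its geometric part (\S\ref{sec:arithmetic_quotient})
\item The description of inertia by Dehn twists (\S\ref{sec:local})
\item A translation of the failure of fullness into a cocycle on the mapping class group, with values in a simple $\Sp_4(\Fp)$-module (\S\ref{sec:cocycles})
\item A non-vanishing theorem for spherical vectors in such modules, valid for all highest weights (Theorem \ref{thm:spherical})
\end{itemize}

\subsection{The Problem of Matsumoto and Tamagawa}

Let $X$ be a hyperbolic curve over a number field $K$, let $p$ be a prime, and let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(X_{\overline K})$. Two groups act on $\Pi$ by outer automorphisms: the absolute Galois group $G_K$, and the mapping class group of the underlying surface. Following \cite{Hos11}, we say that $X$ is \emph{$p$-monodromically full}, or just \emph{$p$-full}, if the image of the first contains the image of the second.

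For an elliptic curve $E$, the abelian version of this condition says that the image of $G_K$ on the Tate module contains $\SL_2(\Zb_p)$. By Serre's theorem (\cite{Ser72}), if that holds for one $p$, then it holds for all but finitely many. Matsumoto and Tamagawa asked to what extent fullness is likewise independent of $p$ (\cite[Problem 4.1]{MT00}). We are concerned with the following part of their problem.

\begin{ques}\label{ques:MT}
If $X$ is $p$-full for one prime $p$, is it $p$-full for all but finitely many $p$?
\end{ques}

In genus zero, where fullness is governed by the Kummer classes of cross-ratios, the problem was studied by Hoshi (\cite{Hos11}, \cite{Hos13}). The image of the mapping class group in genus one was studied by Hoshi--Iijima (\cite{HI19}).

\subsection{The Abelian Case}

Let $X$ be proper of genus two, with Jacobian $J$. Much is known about the action on $\Pi^{\mathrm{ab}}=T_pJ$. If $\End(J_{\overline K})=\Zb$, its image contains $\Sp_4(\Zb_p)$ for almost all $p$ (\cite{Ser86}). Dieulefait made this explicit for individual curves (\cite{Die02}). Landesman--Swaminathan--Tao--Xu, extending a theorem of Duke on elliptic curves (\cite{Duk97}), showed that $100\%$ of curves have the largest possible adelic image (\cite{LSTX19}).

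The use of inertia at a degenerate place to produce unipotent elements goes back to \cite{Ser68}; see \cite{Hal11} for higher dimension. We use the same elements, but remember that they are Dehn twists.

\subsection{Hilbert Irreducibility}

For each fixed $p$, Matsumoto and Tamagawa proved that $p$-full curves exist in abundance (\cite{MT00}). The universal monodromy group has an open Frattini subgroup, so Hilbert's irreducibility theorem applies.

This method treats finitely many primes at a time, and it says nothing about a given curve as $p$ grows. We have found no example in the literature of a proper hyperbolic curve over a number field that is known to be $p$-full for infinitely many $p$.

\subsection{This Work: Fullness from One Bad Place}

There are six types of singular stable curves of genus two. One of them consists of two smooth rational curves meeting in three points, and we call it the \emph{theta curve}. We say that $X$ has \emph{non-theta bad reduction} at a finite place $v$ if its stable reduction at $v$ is of one of the other five types. To such a place we attach a positive integer
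\[
\nu=\delta_0+12\delta_1,
\]
where $\delta_0$ and $\delta_1$ count the non-separating and separating nodes with their thicknesses (Definition \ref{defn:index}).

\begin{thm}[Theorem \ref{thm:criterion} and Corollary \ref{cor:MT}]\label{thm:intro_criterion}
Let $X/K$ be a proper curve of genus two with non-theta bad reduction at a place of residue characteristic $\ell$. For a prime $p\nmid 2\ell\nu$, the curve $X$ is $p$-full if and only if the image of $G_K$ on $J[p]$ contains $\Sp_4(\Fp)$. Consequently, the following are equivalent:
\begin{enumerate}
\item $X$ is $p$-full for some $p$.
\item $\End(J_{\overline K})=\Zb$.
\item $X$ is $p$-full for all but finitely many $p$.
\end{enumerate}
\end{thm}

Thus Question \ref{ques:MT} has a positive answer for these curves. For most of them there are no exceptional primes at all.

\begin{thm}[Theorem \ref{thm:density}]\label{thm:intro_density}
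Let $K$ be a number field. Order the polynomials $f\in\Oc_K[x]$ of degree at most $6$ by the size of their coefficients. For a set of $f$ of density one, the curve $y^2=f(x)$ is $p$-full for every prime $p$.
\end{thm}

The criterion is also easy to apply by hand. In \S\ref{sec:example}, we deduce that $y^2=x^5-x+1$ is $p$-full over $\Qb$ for every odd $p$.

\begin{rem}
In characteristic zero, the abelianized unipotent radical of the relative completion of the genus two mapping class group is a single irreducible representation of $\Sp_4$ (\cite{Wat18}). This does not suffice here. Fullness is an integral statement, and we must allow for modules over $\Fp$ whose highest weights grow with $p$. Handling all of these at once is the purpose of the appendix.
\end{rem}

\subsubsection{Paper Outline}

In \S\ref{sec:monodromy}, we introduce the monodromy groups and state the results on symplectic groups that we quote. In \S\ref{sec:local}, we locate a product of Dehn twists in the Galois image.

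In \S\ref{sec:cocycles}, we prove a generation theorem for completions of the mapping class group (Theorem \ref{thm:generation}). It depends on Theorem \ref{thm:spherical}, whose proof occupies the appendix.

In \S\ref{sec:fullness}, we prove Theorems \ref{thm:intro_criterion} and \ref{thm:intro_density}. In \S\ref{sec:examples}, we give examples and two consequences of fullness.

\subsection{Future Work}

We do not answer Question \ref{ques:MT} for every curve of genus two. The curves left over are those whose stable reduction at each place is either smooth or the theta curve. The linear functional used in \S\ref{sec:cocycles} is not invariant under the monodromy of a theta curve, so that case needs a further computation. For curves with potentially good reduction everywhere, inertia away from $p$ supplies no Dehn twists, and a different idea is required.

The argument is also specific to genus two, where the Torelli group is generated by separating twists. In higher genus one must in addition control the Ceresa class modulo $p$.

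\subsection{Notation}\label{sec:notation}

From now on, curves of genus two over a number field are smooth, proper, and geometrically connected.

Let $\Sigma$ be a closed oriented surface of genus two and $\Mod$ its mapping class group. We write $T_\gamma$ for the Dehn twist about a simple closed curve $\gamma$. Fix a curve $\sigma$ that separates $\Sigma$ into two one-holed tori. For $i=1,2$, fix simple closed curves $\alpha_i,\beta_i$ in the $i$th torus that meet once.

Let $V=H_1(\Sigma;\Fp)$. The curve $\sigma$ gives an orthogonal decomposition $V=V_1\oplus V_2$. We set
\[
G=\Sp(V)\cong\Sp_4(\Fp),\qquad H=(\SL(V_1)\times\SL(V_2))\rtimes\Zb/2,
\]
so that $H$ is the stabilizer of the unordered pair $\{V_1,V_2\}$. The stabilizer $\Mod_\sigma$ of the unoriented isotopy class of $\sigma$ maps onto $H$.

We use the same symbol for an element of $\Mod$ and for its image in any completion.

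\section{Universal Monodromy}\label{sec:monodromy}

\subsection{The Monodromy Groups}

Let $\Mc$ be the moduli stack of curves of genus two over $\Qb$. By \cite{Oda97}, there is an exact sequence
\[
1\to\widehat{\Mod}\to\pi_1(\Mc)\to G_{\Qb}\to1.
\]
Let $\Pi$ be the pro-$p$ completion of $\pi_1(\Sigma)$. The universal curve gives a homomorphism $\pi_1(\Mc)\to\Out(\Pi)$ extending the usual action of $\Mod$.

\begin{defn}
We denote by $\Gc$ the image of $\pi_1(\Mc)$ in $\Out(\Pi)$, and by $\Delta$ the image of $\widehat{\Mod}$. A curve $X/K$ of genus two gives a map $G_K\to\pi_1(\Mc)$, and we denote its image in $\Gc$ by $\Gamma_X$.
\end{defn}

The subgroup $\Gamma_X$ is defined up to conjugation in $\Gc$, while $\Delta$ is normal. By definition, $X$ is $p$-full if and only if $\Delta\subseteq\Gamma_X$.

The Frattini quotient of $\Pi$ is $V$, so the kernel of $\Out(\Pi)\to\Aut(V)$ is a pro-$p$ group. In particular, $\Delta$ is an extension of $G$ by a pro-$p$ group. The action of $\Gamma_X$ on $V$ is the Galois action on $J[p]$.

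\subsection{The Arithmetic Quotient}\label{sec:arithmetic_quotient}

The quotient $\Gc/\Delta$ is the subject of Oda's problem (see \cite{Tak12}). We need only the following weak information about it.

\begin{lemma}\label{lemma:prosolvable}
The group $\Gc/\Delta$ is prosolvable.
\end{lemma}

\begin{proof}
Let $X_0/\Qb$ be the curve $y^2=x^5+1$. As it is a rational point of $\Mc$, we have $\Gc=\Delta\Gamma_{X_0}$. Its Jacobian has complex multiplication by $\Qb(\zeta_5)$, defined over that field, so the image of $\Gamma_{X_0}$ in $\Aut(V)$ is solvable. The kernel is pro-$p$. Hence $\Gamma_{X_0}$ is prosolvable, and so is its quotient $\Gc/\Delta$.
\end{proof}

\begin{cor}\label{cor:geometric_part}
Let $p$ be odd. If the image of $\Gamma_X$ in $\Aut(V)$ contains $G$, then $\Gamma_X\cap\Delta$ maps onto $G$.
\end{cor}

\begin{proof}
Let $\overline\Gamma$ and $\overline N$ be the images of $\Gamma_X$ and $\Gamma_X\cap\Delta$ in $\Aut(V)$. By Lemma \ref{lemma:prosolvable}, the group $\overline\Gamma/\overline N$ is solvable. For odd $p$ the group $G$ is perfect, so it has trivial image in $\overline\Gamma/\overline N$.
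\end{proof}

\subsection{Symplectic Groups}

We collect the results on $\Mod$ and $\Sp_4$ that we use.

\begin{fact}\label{fact:groups}
The following hold.
\begin{enumerate}
\item\label{item:torelli} (\cite{Pow78}) The kernel of the surjection $\Mod\to\Sp_4(\Zb)$ is the normal closure of $T_\sigma$.
\item\label{item:chain} (\cite[\S4.4, \S5.1]{FM12}) We have $T_\sigma=(T_{\alpha_1}T_{\beta_1})^6$. The abelianization of $\Mod$ is $\Zb/10$, generated by any non-separating twist. Hence that of $\Sp_4(\Zb)$ is $\Zb/2$.
\item\label{item:csp} (\cite{BMS67}) The profinite completion of $\Sp_4(\Zb)$ is $\prod_r\Sp_4(\Zb_r)$, where $r$ runs over all primes.
\item\label{item:lifting} (\cite[Theorem 1]{LSTX17}) For odd $p$, no proper closed subgroup of $\Sp_4(\Zb_p)$ maps onto $\Sp_4(\Fp)$.
\end{enumerate}
\end{fact}

We also need two results on Galois images. We regard $f=\sum_{i=0}^6a_ix^i$ as a binary sextic, and when $\disc(f)\neq0$ we write $X_f$ for the curve $y^2=f(x)$. Densities in $\Oc_K^7$ are taken with respect to the largest absolute value of the $a_i$ under the embeddings $K\to\Cb$.

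\begin{fact}\label{fact:images}
Let $K$ be a number field.
\begin{enumerate}
\item\label{item:serre} (\cite{Ser86}) If $J/K$ is a principally polarized abelian surface with $\End(J_{\overline K})=\Zb$, then the image of $G_K$ on $J[p]$ contains $\Sp_4(\Fp)$ for all but finitely many $p$.
\item\label{item:LSTX} (\cite[Theorem 1.1]{LSTX19}) For a set of $f\in\Oc_K^7$ of density one, the adelic Galois image of the Jacobian of $X_f$ contains a subgroup of index at most $2$ in $\Sp_4(\widehat\Zb)$.
\end{enumerate}
\end{fact}

The cited theorem applies to the family $X_f$ because its geometric monodromy is all of $\Mod$: the standard generators of the braid group on the six roots lift to five Dehn twists that generate $\Mod$. The index appearing in that theorem is at most the order of the abelianization of $\Sp_4(\widehat\Zb)$, which is $2$.

\section{Local Monodromy at Bad Places}\label{sec:local}

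Let $X/K$ have genus two, and let $v$ be a place of residue characteristic $\ell$. Choose a finite extension $L/K_v$ over which $X$ has a stable model. A node of the geometric special fiber has \emph{thickness} $n$ if its local equation is $xy=\varpi^n$, with $\varpi$ a uniformizer of $L$.

\begin{defn}\label{defn:index}
Suppose $X$ has non-theta bad reduction at $v$. Let $\delta_0$ and $\delta_1$ be the sums of the thicknesses of the non-separating and separating nodes, respectively. We call
\[
\nu=\delta_0+12\delta_1
\]
an \emph{index} of $X$ at $v$. It depends on $L$, and any choice of $L$ may be used below.
\end{defn}

The next statement is a form of the description of local monodromy in \cite{Oda95} and \cite{AMO95}. We include the argument because we need the conjugation to take place inside $\Gc$.

\begin{prop}\label{prop:inertia}
Suppose $X$ has non-theta bad reduction at $v$ with index $\nu$, and $p\neq\ell$. Then some $\Gc$-conjugate of $\Gamma_X$ contains an element
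\[
T_{\alpha_1}^{a}T_{\alpha_2}^{b}T_\sigma^{d}\qquad\text{with}\qquad a+b+12d=\nu.
\]
\end{prop}

\begin{proof}
Replace $L$ by the completion of its maximal unramified extension. Let $k$ be its residue field and $C/k$ the special fiber, with nodes of thicknesses $n_1,\dots,n_m$. By \cite[\S1]{DM69}, the universal deformation ring of $C$ is
\[
S=W(k)[[t_1,t_2,t_3]],
\]
where $t_i$ is a smoothing parameter for the $i$th node when $i\le m$. Put $B=\Spec S[1/t_1\cdots t_m]$. The curve $X_L$ is the fiber at a point $\Spec L\to B$, under which $t_i$ acquires valuation $n_i$.

The family over $B$ is smooth and proper, and $p$ is invertible on $B$. Thus the homomorphism $\pi_1(B[1/\ell])\to\Gc$ induced by $B[1/\ell]\to\Mc$ factors through $\pi_1(B)$. The divisors $t_i=0$ have generic characteristic zero, so every finite \'etale cover of $B$ is tame along them. Abhyankar's lemma (\cite[XIII, \S5]{SGA1}) gives
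\[
\pi_1(B)\cong\Big(\prod_{r\neq\ell}\Zb_r(1)\Big)^m,
\]
with the $i$th factor acting on the roots of $t_i$. The image of $G_L$ is therefore the set of $(n_1\gamma,\dots,n_m\gamma)$ with $\gamma\in\prod_{r\ne\ell}\Zb_r(1)$.

Choose an embedding $W(k)\to\Cb$. Over $\Cb[[t_1,t_2,t_3]]$ we obtain the universal deformation of a complex stable curve of the same type as $C$. The complement of $t_1\cdots t_m=0$ now has fundamental group $\widehat\Zb(1)^m$, which maps to $\pi_1(B)$ by the natural projection. Its standard generators map in $\widehat{\Mod}$ to the Dehn twists about the vanishing cycles $\gamma_1,\dots,\gamma_m$. Changing base points only conjugates inside $\Gc$. So a conjugate of $\Gamma_X$ contains $\prod_iT_{\gamma_i}^{n_i}$.

For each of the five non-theta types, some mapping class carries $\{\gamma_1,\dots,\gamma_m\}$ into $\{\alpha_1,\alpha_2,\sigma\}$. The separating node, if there is one, corresponds to $\sigma$. This gives the result.
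\end{proof}

\begin{rem}
For these five types, $\nu/12$ is Zhang's invariant $\varphi$ of the reduction graph; see the table in \cite{dJ10}. We will not use this.
\end{rem}

\section{Cocycles on the Mapping Class Group}\label{sec:cocycles}

This section is purely group-theoretic. Let $p$ be odd, and let $D$ be a profinite group with homomorphisms
\[
\Mod\to D\to G
\]
whose composite is the symplectic representation. We assume that the first has dense image and that the second is continuous with pro-$p$ kernel $D_1$. The example to keep in mind is $D=\Delta$.

\begin{thm}\label{thm:generation}
Let $N\subseteq D$ be a closed subgroup that maps onto $G$. Suppose that either $p=3$, or $N$ contains an element $T_{\alpha_1}^{a}T_{\alpha_2}^{b}T_\sigma^{d}$ with $p\nmid a+b+12d$. Then $N=D$.
\end{thm}

\subsection{The Cocycle of a Proper Subgroup}

Recall that a cocycle with values in a $G$-module $M$ is a map $c\colon D\to M$ with $c(gh)=c(g)+g\,c(h)$.

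\begin{lemma}\label{lemma:cocycle}
Let $N\subsetneq D$ be a closed subgroup mapping onto $G$. Then there are a simple $\Fp[G]$-module $M$ and a continuous cocycle $c\colon D\to M$ vanishing on $N$, such that
\[
D\to M\rtimes G,\qquad g\mapsto(c(g),\overline g)
\]
is surjective.
\end{lemma}

\begin{proof}
We may enlarge $N$ to a maximal proper open subgroup. Since $ND_1=D$, the group $N_1=N\cap D_1$ is proper in $D_1$. Let $\Phi$ be the Frattini subgroup of $D_1$. Then $N\Phi\cap D_1=N_1\Phi$ is proper in $D_1$, so $N\Phi\neq D$. By maximality, $\Phi\subseteq N_1$.

It follows that $N_1$ is normal in $D_1$ with elementary abelian quotient $M$. It is also normal in $N$, hence in $D$. We get $D/N_1=M\rtimes(N/N_1)$ with $N/N_1\cong G$. The module $M$ is simple, again by maximality of $N$. We take for $c$ the projection to $M$.
\end{proof}

\subsection{The Value on a Separating Twist}

\begin{lemma}\label{lemma:value}
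In the situation of Lemma \ref{lemma:cocycle}, the vector $m=c(T_\sigma)$ is nonzero and fixed by $H$.
\end{lemma}

\begin{proof}
As $T_\sigma$ acts trivially on $V$, the cocycle relation gives
\begin{equation}\label{eqn:equivariance}
c(gT_\sigma g^{-1})=g\,m\qquad(g\in\Mod).
\end{equation}
The group $\Mod_\sigma$ centralizes $T_\sigma$ and maps onto $H$, so $H$ fixes $m$.

Suppose $m=0$. Then $T_\sigma$ has trivial image in $M\rtimes G$. By Fact \ref{fact:groups}(\ref{item:torelli}) and (\ref{item:csp}), we obtain a surjection
\[
\prod_r\Sp_4(\Zb_r)\to M\rtimes G
\]
lifting reduction modulo $p$. A factor with $r\neq p$ maps into $M$, an abelian group of odd order, so its image is trivial by Fact \ref{fact:groups}(\ref{item:chain}). Thus $\Sp_4(\Zb_p)$ maps onto $M\rtimes G$. The preimage of the complement $G$ is a proper closed subgroup of $\Sp_4(\Zb_p)$ mapping onto $\Sp_4(\Fp)$. This contradicts Fact \ref{fact:groups}(\ref{item:lifting}).
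\end{proof}

\subsection{From Separating to Non-Separating Twists}

We now use the appendix to turn the cocycle into a homomorphism.

\begin{proof}[Proof of Theorem \ref{thm:generation}]
Suppose $N\neq D$, and take $M$, $c$, and $m$ as above. By Lemma \ref{lemma:value} and Theorem \ref{thm:spherical}, there is an $H$-invariant linear functional $\lambda\colon M\to\Fp$ with $\lambda(m)\neq0$. The invariance of $\lambda$ implies that
\[
\chi=\lambda\circ c\colon\Mod_\sigma\to\Fp
\]
is a homomorphism.

The twists $T_{\alpha_1}$, $T_{\beta_1}$, and $T_{\alpha_2}$ are conjugate in $\Mod_\sigma$. Indeed, the first two satisfy the braid relation, and a mapping class exchanging the two sides of $\sigma$ can be chosen to carry $\alpha_1$ to $\alpha_2$. Let $\kappa$ be the common value of $\chi$ on these twists. Fact \ref{fact:groups}(\ref{item:chain}) gives
\[
12\kappa=\chi(T_\sigma)=\lambda(m)\neq0.
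\]
If $p=3$, this is already a contradiction. Otherwise it shows that $\kappa\neq0$. Since $c$ vanishes on $N$, we have
\[
0=\chi(T_{\alpha_1}^{a}T_{\alpha_2}^{b}T_\sigma^{d})=(a+b+12d)\kappa,
\]
contrary to the hypothesis on $a+b+12d$.
\end{proof}

\begin{rem}
The condition on $a+b+12d$ cannot be dropped from Theorem \ref{thm:generation}. For $p=5$, the abelianization of $\Mod$ lets us take $D=G\times\Zb/5$. The subgroup $G\times\{0\}$ contains $T_{\alpha_1}^{a}T_{\alpha_2}^{b}T_\sigma^{d}$ exactly when $5\mid a+b+12d$.
\end{rem}

\section{Fullness}\label{sec:fullness}

\subsection{The Criterion}

\begin{thm}\label{thm:criterion}
Let $X/K$ be a curve of genus two with Jacobian $J$, and let $p$ be odd. Suppose that either $p=3$, or $X$ has non-theta bad reduction at a place $v\nmid p$ with an index prime to $p$. Then $X$ is $p$-full if and only if the image of $G_K$ on $J[p]$ contains $\Sp_4(\Fp)$.
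\end{thm}

\begin{proof}
The condition is necessary because $\Delta$ maps onto $G$. Conversely, assume it holds, and set $N=\Gamma_X\cap\Delta$. By Corollary \ref{cor:geometric_part}, $N$ maps onto $G$. If $p\neq3$, we conjugate $\Gamma_X$ so that it contains the element of Proposition \ref{prop:inertia}. That element lies in $\Delta$, hence in $N$. In either case Theorem \ref{thm:generation} gives $N=\Delta$.
\end{proof}

\begin{cor}\label{cor:MT}
Suppose $X$ has non-theta bad reduction at some place. Then the three conditions of Theorem \ref{thm:intro_criterion} are equivalent.
\end{cor}

\begin{proof}
If $X$ is $p$-full for some $p$, then the Galois image on $T_pJ$ contains $\Sp_4(\Zb_p)$. Each endomorphism of $J_{\overline K}$ commutes with an open subgroup of this group, so it is a scalar. Thus (1) implies (2). By Fact \ref{fact:images}(\ref{item:serre}) and Theorem \ref{thm:criterion}, (2) implies (3). Finally, (3) trivially implies (1).
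\end{proof}

\subsection{Places of Index One}

Let $v\nmid2$. We say that $f\in\Oc_K^7$ is \emph{simply degenerate} at $v$ if $\ord_v\disc(f)=1$ and the reduction of the binary sextic $f$ has one double root and four simple roots. Then $y^2=f(x)$ defines a stable model at $v$ whose special fiber is irreducible, with one node of thickness one. So $X_f$ has non-theta bad reduction at $v$ with index $1$.

\begin{lemma}\label{lemma:two_places}
For a set of $f\in\Oc_K^7$ of density one, $f$ is simply degenerate at two places of different residue characteristics.
\end{lemma}

\begin{proof}
For each large prime $\ell$ that splits completely in $K$, choose one place $v$ above it. The discriminant hypersurface in $\mathbb A^7$ is geometrically integral. Its smooth points representing sextics with one double root and four simple roots form a dense open subset. By the Lang--Weil estimate, this subset has at least $\ell^6/2$ points over $\mathbb F_\ell$. A proportion $1-1/\ell$ of the lifts of such a point modulo $v^2$ have discriminant of valuation one. Hence being simply degenerate at $v$ is a congruence condition of density at least $1/(4\ell)$.

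For finitely many $\ell$ these conditions are independent, by the Chinese remainder theorem. The sum of their densities diverges. Therefore the density of those $f$ satisfying at most one of the first $n$ conditions tends to zero as $n\to\infty$.
\end{proof}

\subsection{The Prime \texorpdfstring{$2$}{2}}

For the one remaining prime we use the argument of \cite{MT00}.

\begin{lemma}\label{lemma:two}
For a set of $f\in\Oc_K^7$ of density one, $X_f$ is $2$-full.
\end{lemma}

\begin{proof}
Take $p=2$. Let $U\subset\mathbb A^7_K$ be the complement of the discriminant, and let $\Gc_U$ be the image of $\pi_1(U)$ in $\Out(\Pi)$. The geometric monodromy of the family is all of $\Mod$, so $\Gc_U=\Delta\Gamma_{X_{f_0}}$ for any fixed $f_0\in U(K)$.

The group $\Gamma_{X_{f_0}}$ has an open pro-$2$ subgroup, which is the Galois group of a finitely ramified extension of a number field. Its Frattini quotient is finite by Hermite--Minkowski, so it is topologically finitely generated. The same is true of $\Delta$. Thus $\Gc_U$ is topologically finitely generated and has an open pro-$2$ subgroup.

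By \cite[\S10.6]{Ser97}, the Frattini subgroup of such a group is open, and the set of $f\in U(K)$ with $\Gamma_{X_f}\neq\Gc_U$ is thin. Thin sets have density zero (\cite[Chapter 13]{Ser97}).
\end{proof}

\subsection{Density}

\begin{thm}\label{thm:density}
For a set of $f\in\Oc_K^7$ of density one, the curve $X_f$ is $p$-full for every prime $p$.
\end{thm}

\begin{proof}
Take $f$ in the intersection of the three sets of density one given by Fact \ref{fact:images}(\ref{item:LSTX}), Lemma \ref{lemma:two_places}, and Lemma \ref{lemma:two}. Then $X_f$ is $2$-full.

Let $p$ be odd. The group $\Sp_4(\Fp)$ is perfect, so it has no subgroup of index $2$, and it therefore lies in the image of $G_K$ on $J[p]$. At least one of the two places of Lemma \ref{lemma:two_places} does not divide $p$, and $X_f$ has index $1$ there. Theorem \ref{thm:criterion} shows that $X_f$ is $p$-full.
\end{proof}

\section{Explicit Examples and Consequences}\label{sec:examples}

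\subsection{The Curve \texorpdfstring{$y^2=x^5-x+1$}{y2=x5-x+1}}\label{sec:example}

Let $f\in\Zb[x]$ be monic of degree $5$ or $6$, and suppose an odd prime $\ell$ divides $\disc(f)$ exactly once. Then $\gcd(f,f')$ has degree one modulo $\ell$, so $f$ is simply degenerate at $\ell$. If the Galois group of $f$ is the full symmetric group, then $\End(J_{\overline\Qb})=\Zb$ by \cite{Zar00}. By Corollary \ref{cor:MT}, every such $X_f$ is $p$-full for all but finitely many $p$.

\begin{cor}\label{cor:example}
The curve $y^2=x^5-x+1$ over $\Qb$ is $p$-full for every odd prime $p$.
\end{cor}

\begin{proof}
The discriminant is $5^5-4^4=19\cdot151$, so the curve has index $1$ at both $19$ and $151$. The Galois image on $J[p]$ is $\GSp_4(\Fp)$ for every odd $p$ by \cite[\S5]{Die02}; the modularity conjecture of Serre assumed there was proved in \cite{KW09}. Now apply Theorem \ref{thm:criterion}, at whichever of the two places differs from $p$.
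\end{proof}

\subsection{Jacobians of Covers}

Fullness gives information about infinitely many abelian varieties at once. Embed $\overline K$ in $\Cb$ and identify $X(\Cb)$ with $\Sigma$. Let $\Aut^+(\pi_1\Sigma)$ be the preimage of $\Mod$ in $\Aut(\pi_1\Sigma)$. For a finite Galois cover $Y\to X_{\overline K}$, a subgroup of finite index in $\Aut^+(\pi_1\Sigma)$ acts on $H_1(Y;\Zb)$.

\begin{cor}\label{cor:covers}
Let $X$ be $p$-full, and let $Y\to X_{\overline K}$ be a connected \'etale Galois cover of $p$-power degree. Then every endomorphism of the Jacobian of $Y$ commutes with a subgroup of finite index in $\Aut^+(\pi_1\Sigma)$.
\end{cor}

\begin{proof}
The image of $\pi_1(X)$ in $\Aut(\Pi)$ is the full preimage of $\Gamma_X$, so it contains the image of $\Aut^+(\pi_1\Sigma)$. The cover corresponds to an open normal subgroup of $\Pi$, whose abelianization is $H_1(Y;\Zb_p)$. Both $Y$ and the given endomorphism descend to a finite extension $L/K$. The endomorphism then commutes on $H_1(Y;\Zb_p)$ with the open subgroup $\pi_1(Y_L)$ of $\pi_1(X)$, and the claim follows.
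\end{proof}

By the theorem of the fixed part, such an endomorphism persists under all deformations of $X$. So for the curve of Corollary \ref{cor:example}, the Jacobian of an \'etale Galois cover of odd prime-power degree never has more endomorphisms than the corresponding cover of a very general curve.

\subsection{The Field Cut Out}

Anderson and Ihara asked whether the outer action for $\mathbb P^1\setminus\{0,1,\infty\}$ cuts out a maximal pro-$p$ extension with restricted ramification (\cite{AI88}). Ishii posed a similar question for punctured CM elliptic curves (\cite{Ish23}). For the curves of Theorem \ref{thm:density} and Corollary \ref{cor:example}, the analogous statement fails at every odd prime.

\begin{cor}
Let $p$ be odd and $X/K$ be $p$-full. Let $L/K$ be finite, and let $S$ be a set of places of $L$ containing those above $p$ and $\infty$. Then the field cut out by $G_L\to\Out(\Pi)$ is not the maximal pro-$p$ extension of $L$ unramified outside $S$.
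\end{cor}

\begin{proof}
The Galois group of the latter extension has cohomological dimension at most $2$ (\cite[(8.3.18), (10.4.8)]{NSW08}). On the other hand, the twists about three disjoint, pairwise non-isotopic, non-separating curves topologically generate an abelian subgroup of $\Delta$ whose image in $\Sp_4(\Zb_p)$ is isomorphic to $\Zb_p^3$. Hence every open subgroup of $\Gamma_X$ contains a copy of $\Zb_p^3$.
\end{proof}

\appendix

\section{Spherical Vectors in Characteristic \texorpdfstring{$p$}{p}}

Throughout the appendix $p$ is odd, and $G$ and $H$ are as in \S\ref{sec:notation}.

\begin{thm}\label{thm:spherical}
Let $M$ be a simple $\Fp[G]$-module, and let $m\in M^H$ be nonzero. Then there is an $H$-invariant linear functional $\lambda\colon M\to\Fp$ with $\lambda(m)\neq0$.
\end{thm}

In characteristic zero this would follow by averaging, but here $p$ divides the order of $H$. We will instead realize $M$ as a space of harmonic polynomials of degree less than $p$, and then use the classical recursion for zonal harmonics.

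\subsection{The Orthogonal Model}

We recall the isogeny $\Sp_4\to\SO_5$. Let $W$ be the five-dimensional space of traceless endomorphisms of $V$ that are self-adjoint for the symplectic form. Each $w\in W$ has scalar square $q(w)$, and $q$ is a non-degenerate quadratic form. The group $G$ acts by conjugation, through a subgroup of index $2$ in $\SO(W)$. This subgroup contains every element of odd order and is transitive on isotropic planes.

Let $w_0$ be $+1$ on $V_1$ and $-1$ on $V_2$. The complement $w_0^\perp$ is $\Hom(V_2,V_1)$. On it, $q$ is the determinant and $\SL(V_1)$ acts by left multiplication. We choose coordinates in which
\[
q=z^2+r,\qquad r=x_1y_1+x_2y_2,
\]
and in which $w_0$ has $z=1$ and all other coordinates zero.

The set
\[
Q=\{w\in W\mid q(w)=1\}
\]
parametrizes the ordered orthogonal decompositions of $V$ into two planes. So $G$ is transitive on $Q$, and $H$ is the stabilizer of $\{\pm w_0\}$. Let $\Fc$ be the $G$-module of even functions $Q\to\Fp$.

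Finally, let $\Lambda$ be the isotropic plane $z=x_1=x_2=0$. Its orthogonal complement $\Lambda^\perp$ is given by $x_1=x_2=0$.

\subsection{Submodules of \texorpdfstring{$\Fc$}{F}}

\begin{lemma}\label{lemma:one_variable}
Every nonzero $G$-submodule $M\subseteq\Fc$ contains a nonzero function of $x_1$ alone.
\end{lemma}

\begin{proof}
Write $x=(x_1,x_2)$ and $y=(y_1,y_2)$. For $u\in\Fp^2$ and $s\in\Fp$, the maps
\[
(x,z,y)\mapsto\big(x,\ z+u\cdot x,\ y-(2z+u\cdot x)u+s(x_2,-x_1)\big)
\]
preserve $q$ and generate a $p$-group $R$. This group is transitive on each fiber of $x\colon Q\to\Fp^2$ over a nonzero vector. Over zero it has two orbits, $z=1$ and $z=-1$, and these are exchanged by negation. Hence the elements of the nonzero space $M^R$ are functions of $x$.

The group $\SL_2(\Fp)$ acts on $W$, by its standard action on $x$ and the contragredient action on $y$. It is generated by elements of order $p$, so it preserves $M$. Choose a nonzero function $\phi(x_1,x_2)\in M$ that is invariant under $x_2\mapsto x_2+x_1$. Then
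\[
\phi(x_1,x_2)=F(x_1)+\mathbf 1_{x_1=0}\,\psi(x_2)
\]
for functions $F$ and $\psi$ on $\Fp$ with $\psi(0)=0$. Put $s_F=\sum_{b\in\Fp}F(b)$. The function
\[
\sum_{a\in\Fp}\phi(x_2+ax_1,-x_1)=\mathbf 1_{x_1\neq0}\,\big(s_F+\psi(-x_1)\big)
\]
lies in $M$ and depends only on $x_1$. We may therefore assume it is zero, so that $\psi=-s_F$ on $\Fp^\times$. For $t\in\Fp^\times$ we then have
\[
\phi(tx_1,t^{-1}x_2)-\phi(x_1,x_2)=F(tx_1)-F(x_1).
\]
Again we may assume this is zero for all $t$. Thus $F$ has a constant value $\alpha$ on $\Fp^\times$. Write $F(0)=\alpha+\beta$. Then $s_F=\beta$, and so
\[
\phi=\alpha+\beta\,\mathbf 1_{\Lambda^\perp}.
\]

If $\beta=0$, we are done. Suppose $\beta\neq0$. By transitivity, $M$ contains $\alpha+\beta\mathbf 1_{\Lambda'^\perp}$ for every isotropic plane $\Lambda'$. Let $e$ be the isotropic line with $e^\perp=\{x_1=0\}$. It lies in $p+1$ isotropic planes, which correspond to the isotropic lines of the form $z^2+x_2y_2$ on $e^\perp/e$. By Witt's theorem, the complement of a vector of norm $1$ in $e^\perp/e$ is a hyperbolic plane. So a point of $Q\cap e^\perp$ is orthogonal to exactly two of these $p+1$ planes, while a point outside $e^\perp$ is orthogonal to none. Summing over the planes, we find that $M$ contains the nonconstant function $\alpha+2\beta\,\mathbf 1_{x_1=0}$.
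\end{proof}

Let $\Pc_j$ denote the space of homogeneous polynomials of degree $j$ on $W$.

\begin{lemma}\label{lemma:injective}
For $0\le j\le p-1$, restriction from $\Pc_j$ to functions on the finite set $Q$ is injective.
\end{lemma}

\begin{proof}
Let $P\in\Pc_j$ vanish on $Q$. The set $Q$ contains all $\Fp$-points of the affine plane $z=1$ in $\Lambda^\perp$. As $j<p$ and $P$ is homogeneous, the polynomial $P|_{\Lambda^\perp}$ is zero. The same holds for every isotropic plane.

For an isotropic line $e$, the space $e^\perp$ contains $p+1$ distinct hyperplanes of the form $\Lambda'^\perp$. Since $j<p+1$, we get $P|_{e^\perp}=0$. There are more than $j$ such hyperplanes $e^\perp$ in $W$, so $P=0$.
\end{proof}

The Laplacian of $q$ is
\[
\nabla^2=\partial_z^2+4\partial_{x_1}\partial_{y_1}+4\partial_{x_2}\partial_{y_2}.
\]
It commutes with $G$ and satisfies
\begin{equation}\label{eqn:laplacian}
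\nabla^2q^i=2i(2i+3)\,q^{i-1},\qquad\nabla^2r^i=4i(i+1)\,r^{i-1}.
\end{equation}
We call a polynomial \emph{harmonic} if it is killed by $\nabla^2$.

\begin{lemma}\label{lemma:harmonic}
Let $M\subseteq\Fc$ be a simple submodule on which $G$ acts nontrivially. Then $M$ is the isomorphic image of a $G$-submodule of $\Pc_j$ consisting of harmonic polynomials, for some even $j\le p-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:one_variable}, the functions of $x_1$ in $M$ form a nonzero space, and it is stable under scaling $x_1$ by $\Fp^\times$. It therefore contains an eigenvector. This is either a multiple of $x_1^j$ with $j$ even and $0<j<p-1$, or a function $\alpha+\beta x_1^{p-1}$. The latter is the restriction of
\[
\alpha q^{(p-1)/2}+\beta x_1^{p-1}\in\Pc_{p-1}.
\]
The eigenvector generates $M$, so Lemma \ref{lemma:injective} identifies $M$ with the submodule of $\Pc_j$ or $\Pc_{p-1}$ generated by the corresponding polynomial.

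Powers of $x_1$ are harmonic, so it remains to exclude $\alpha\neq0$. In that case, (\ref{eqn:laplacian}) shows that $\nabla^2$ sends the generator to the nonzero invariant $-2\alpha q^{(p-3)/2}$. Then $M$ has a trivial quotient, contrary to hypothesis.
\end{proof}

\subsection{Zonal Harmonics}

\begin{lemma}\label{lemma:zonal}
Let $j\le p-1$ be even, and let $P\in\Pc_j$ be nonzero, harmonic, and invariant under $\SL(V_1)$. Then $P(w_0)\neq0$.
\end{lemma}

\begin{proof}
Let $u(a)$ be an elementary unipotent matrix in $\SL(V_1)$ with off-diagonal entry $a$. Its action on $W$ has degree one in $a$. So the coefficients of $P\circ u(a)-P$ are polynomials in $a$ of degree at most $p-1$. They vanish on $\Fp$, hence identically. It follows that $P$ is invariant under the algebraic group $\SL_2$.

The invariants of $\SL_2$ acting by left multiplication on $2\times2$ matrices are the polynomials in the determinant. Therefore
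\[
P=\sum_{i=0}^{j/2}c_i\,z^{j-2i}r^i,\qquad c_0=P(w_0).
\]
By (\ref{eqn:laplacian}), harmonicity means that
\[
(j-2i)(j-2i-1)\,c_i+4(i+1)(i+2)\,c_{i+1}=0\qquad(0\le i<j/2).
\]
In this range $i+2\le(p+1)/2<p$, so the coefficient of $c_{i+1}$ is invertible. If $c_0$ were zero, then every $c_i$ would be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
If $M$ is trivial there is nothing to prove, so suppose it is not. By the theorems of Curtis and Steinberg (see \cite[Chapter 2]{Hum06}), $M$ is the restriction of a simple algebraic representation of $\Sp_4$ over $\Fp$. Such a representation is self-dual, because $-1$ lies in the Weyl group. Since $M^H\neq0$, there is therefore a nonzero $H$-invariant functional $\lambda$ on $M$.

Send $m'\in M$ to the function $gw_0\mapsto\lambda(g^{-1}m')$. This embeds $M$ in $\Fc$, and it turns $\lambda$ into evaluation at $w_0$. By Lemma \ref{lemma:harmonic}, the vector $m$ corresponds to a nonzero $H$-invariant harmonic polynomial $P$ of even degree at most $p-1$. Lemma \ref{lemma:zonal} gives $\lambda(m)=P(w_0)\neq0$.
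\end{proof}

\end{document}
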